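\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\aff}{{\mathbb A}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cI}{{\mathscr I}}
\newcommand{\cM}{{\mathscr M}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cQ}{{\mathscr Q}}
\newcommand{\cR}{{\mathscr R}}
\newcommand{\cX}{{\mathscr X}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\DCH}{DCH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{lmm}[thm]{Lemma}
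\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Decomposable cycles and unions of abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For a smooth complex projective surface $X$, let $\DCH_0(X)\subset\CH_0(X)$ be the group generated by the \emph{decomposable} $0$-cycles, that is, by products of two divisor classes. This group is finitely generated if $X$ lies in $\PP^3$. How large can it be? We write $r(d)$ for the maximum of its rank as $X$ runs through the smooth surfaces of degree $d$ in $\PP^3$. Surfaces of degree at most $3$ are rational, so $r(d)=1$ for $d\le 3$, and $r(4)=1$ by a theorem of Beauville and Voisin~\cite{BV}. Fu~\cite[\S1.4]{Fu} showed that $r(8)\ge 2$. O'Grady~\cite{OG} proved that
\[
r(d)\ge\left\lfloor\frac{d-1}{3}\right\rfloor,
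\]
which to our knowledge is the best bound in the literature. Our main result is that $r(d)$ grows at least like $d^3$.

\begin{thm}\label{thm:main}
Let $n\ge 1$ and $d\ge 18n$. There exist smooth surfaces $X\subset\PP^3$ of degree $d$ with
\[
\rk\DCH_0(X)\ge 1+n\left(\left\lfloor\frac{3(d-18n)}{2}\right\rfloor+4\right)^2.
\]
In particular $r(d)>d^3/54$ for all $d\ge 90$.
\end{thm}

The cycles that we construct are intersections of plane cubics, and the exponent $3$ is optimal for curves of bounded degree. To state this, let $r_e(d)$ be the maximum, over smooth surfaces $X\subset\PP^3$ of degree $d$, of the rank of the group generated by the products of two integral curves on $X$ of degree at most $e$. Lines and conics are rational, and this gives $r_2(d)\le 1$.

\begin{thm}\label{thm:sharp}
For each $e\ge 3$ there is a constant $c(e)$ such that
\[
d^3/54<r_e(d)\le c(e)\,d^3\qquad\text{for all $d\ge\max\{90,e+2\}$.}
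\]
\end{thm}

The exponent is optimal in a second sense. Curves lying on $X$ and on another surface of degree $d$, as ours and those of~\cite{OG} do, never give rank greater than $d^3$, see Lemma~\ref{lmm:hodge}. We do not prove that $r(d)=O(d^3)$: with no restriction on the curves, the only upper bound we know is $O(d^6)$. Nor do we claim that the constant $1/54$ is sharp.

A different construction takes care of small degrees. It improves on O'Grady's bound for every $d\ge 5$, and determines the degrees in which the conclusion of Beauville and Voisin holds.

\begin{thm}\label{thm:small}
If $d\ge 5$, then $r(d)\ge\lfloor\frac{d-1}{2}\rfloor$. Hence $r(d)=1$ if and only if $d\le 4$.
\end{thm}

Lastly, we find the optimal bound in terms of the Picard number.

\begin{thm}\label{thm:picard}
A smooth surface $X\subset\PP^3$ with Picard number $\rho$ satisfies $\rk\DCH_0(X)\le 1+\binom{\rho}{2}$. For every $\rho\ge 2$ and every $d\ge 2\rho+15$, equality holds for some smooth surface of degree $d$ and Picard number $\rho$.
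\end{thm}

Here is an outline of the proof of Theorem~\ref{thm:main}. As in~\cite{OG}, we study very general surfaces through a reducible curve $C$. O'Grady fixes a disjoint union of curves, and shows that their self-intersections are independent by means of a Noether-Lefschetz theorem for codimension-$1$ families. We let $C$ move, and we give it many nodes. Let $E$ be an elliptic curve, and let $S_1,\ldots,S_n\subset\PP^3$ be general projective translates of a projection of $E\times E$. On each $S_i$ take a grid made of $m$ horizontal and $m$ vertical copies of $E$, and let $C$ be the union of the grids. It has $nm^2$ nodes, each of which is a decomposable cycle on any smooth surface containing $C$. There are two things to prove.
\begin{enumerate}
\item
$C$ lies on a smooth surface of degree $d$, with $d$ \emph{linear} in $n$ and $m$. We deduce this from a regularity bound, obtained by duality along the double curve of $S=\bigcup S_i$.
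\item
The nodes are independent on a very general such surface. A relation among them would specialize to the union of $S$ and a multiple plane. There it contradicts Mumford's theorem~\cite{Mum}, because each node can be moved to a general point of $E\times E$.
\end{enumerate}
A Noether-Lefschetz theorem is needed only to compute the Picard number in Theorem~\ref{thm:picard}. In the proof of Theorem~\ref{thm:small} we use the same curves of genus $2$ as O'Grady, and we borrow from Fu's example the idea of detecting a cycle by pushing it forward to a $K3$ surface. The upper bound in Theorem~\ref{thm:sharp} rests on Salmon's flecnode argument, which was extended from lines to curves of bounded degree by Guth and Zahl~\cite{GZ}.

Section~\ref{sec:families} contains the specialization lemmas and the regularity bound. In Section~\ref{sec:abelian} we degenerate to unions of abelian surfaces, and in Section~\ref{sec:genus2} to covers of a $K3$ surface. Upper bounds are the subject of Section~\ref{sec:upper}. The four theorems are proved in Section~\ref{sec:end}.

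\bigskip
\noindent
{\bf Conventions and notation:} The ground field is $\CC$, and all Chow groups below have rational coefficients. A property holds for a \emph{general} (\emph{very general}) point if it holds outside a finite (countable) union of proper closed subsets. If $X\subset\PP^3$ is a surface, possibly singular or non-reduced, we put $h=c_1(\cO_X(1))$ and write $h^2$ for $h^2\cap[X]\in\CH_0(X)$. If $C\subset X$ is a smooth curve, $K_C$ also denotes the image in $\CH_0(X)$ of its canonical class. The restriction of a $0$-cycle to an open subset is denoted by the same symbol as the cycle. A curve is \emph{nodal} if it is reduced and has at most ordinary nodes. Regularity is meant in the sense of Castelnuovo and Mumford~\cite[\S1.8]{Laz}.

\section{Families of surfaces containing a moving curve}\label{sec:families}

\subsection{Standard relations}
We recall two relations from the discussion of standard relations in~\cite{OG}. Let $X\subset\PP^3$ be a smooth surface of degree $d$ and $C\subset X$ a curve. The class of $C$ in $\PP^3$ is $\deg C$ times the class of a line. Restricting it to $X$ gives
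\begin{equation}\label{first}
d\,(h\cdot C)=(\deg C)\,h^2 .
\end{equation}
If $C$ is smooth, adjunction gives
\begin{equation}\label{second}
K_C=C\cdot C+(d-4)\,h\cdot C .
\end{equation}
In particular $K_C\in\DCH_0(X)$.

\subsection{Specialization}
Let $B$ be a smooth irreducible variety and $\cX\to B$ a morphism of finite type, not necessarily proper. A class $\zeta\in\CH_{\dim B}(\cX)$ has a Gysin restriction $\zeta_b\in\CH_0(X_b)$ to each fiber, see~\cite[\S10.1]{Ful}. The following lemma is standard, cf.~\cite{BS} and~\cite[\S20.3]{Ful}.

\begin{lmm}\label{lmm:spread}
Suppose that the set of $b$ with $\zeta_b=0$ is not contained in a countable union of proper closed subsets of $B$. Then $\zeta$ vanishes over a dense open subset of $B$, and $\zeta_b=0$ for \emph{every} $b\in B$.
\end{lmm}

\begin{proof}
The data are defined over a countable algebraically closed field $k_0$. By hypothesis $\zeta_b=0$ for some $b$ that lies on no proper closed subset defined over $k_0$. The fiber $X_b$ is obtained from the generic fiber of the $k_0$-model by a field extension, and rational Chow groups inject under field extensions. So $\zeta$ vanishes on the generic fiber, and hence over a dense open $B^0\subset B$.

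Given any $b\in B$, choose a smooth irreducible locally closed curve $B'\subset B$ through $b$ which meets $B^0$. The restriction of $\zeta$ over $B'$ is supported on finitely many fibers. Since $b$ is locally a principal divisor on $B'$, such a class has zero Gysin restriction to $X_b$.
\end{proof}

We will use Mumford's theorem in the form given to it by Bloch and Srinivas~\cite{Mum,BS}: if $Y$ is a smooth projective surface with $p_g(Y)>0$, then $\CH_0(U)\ne0$ for every dense open $U\subset Y$. Shrinking $U$, we get the following statement.

\begin{lmm}\label{lmm:mumford}
Let $Y$ and $U$ be as above. There is no dense open subset of $U$ all of whose points have class zero in $\CH_0(U)$.
\end{lmm}

\subsection{The universal surface}
\begin{hyp}\label{hyp:family}
$\cM$ is a smooth irreducible variety, $\{C_t\}_{t\in\cM}$ is a flat family of nodal curves in $\PP^3$, and $\cI_{C_t}$ is $d$-regular for all $t$.
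\end{hyp}

Under this hypothesis the pairs $(t,X)$ with $X\in|\cI_{C_t}(d)|$ form a projective bundle $B\to\cM$. We let $\cX\to B$ be the universal surface.

\begin{lmm}\label{lmm:family}
Assume Hypothesis~\ref{hyp:family}.
\begin{enumerate}
\item
For every $t$, the general $X\in|\cI_{C_t}(d)|$ is smooth.
\item
Let $\zeta_1,\ldots,\zeta_l\in\CH_{\dim B}(\cX)$. Either their restrictions to a very general fiber are linearly independent, or there is a non-zero $(a_1,\ldots,a_l)\in\QQ^l$ such that $\sum a_i\zeta_{i,b}=0$ for all $b\in B$.
\end{enumerate}
\end{lmm}

\begin{proof}
The sheaf $\cI_{C_t}(d)$ is globally generated, so the general $X$ is smooth away from $C_t$ by Bertini's theorem. Global generation also shows that a singularity at a given point of $C_t$ imposes two conditions on $X$ if the point is smooth on $C_t$, and one condition if it is a node. Item~(1) follows by counting dimensions. Item~(2) follows from Lemma~\ref{lmm:spread}, because $\QQ^l$ is countable.
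\end{proof}

\subsection{Curves on a non-normal surface}\label{subsec:reg}
Let $S\subset\PP^3$ be a reduced surface of degree $s$, possibly reducible, with the following properties.
\begin{enumerate}
\item[(a)]
Its normalization $F\colon\Sigma\to S$ is smooth.
\item[(b)]
Outside a finite set $\Xi$, it is analytically of the form $z_1=0$ or $z_1z_2=0$.
\end{enumerate}
Let $H$ be the class of $F^*\cO(1)$. The conductor $\gc={\mathscr H}om(F_*\cO_\Sigma,\cO_S)$ is an ideal both in $\cO_S$ and in $F_*\cO_\Sigma$. It defines subschemes $D\subset S$ and $\Delta\subset\Sigma$. Duality for $F$ gives $F_*\omega_\Sigma=\gc(s-4)$, so that $\Delta$ is a divisor and
\begin{equation}\label{conductor}
\gc=F_*\cO_\Sigma(-\Delta),\qquad -\Delta\sim K_\Sigma+(4-s)H .
\end{equation}
Since $\gc$ and $\cO_S$ have depth $2$ at every point of $S$, the scheme $D$ has no isolated or embedded points. By~(b) it is a reduced curve, smooth outside $\Xi$, and $\Delta\to D$ is an \'etale double cover outside $\Xi$. The map $F$ is an isomorphism over $S\setminus D$.

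\begin{dfn}
A reduced curve $\wt C\subset\Sigma$ is \emph{adapted} if it has no component in common with $\Delta$, it is disjoint from $F^{-1}(\Xi)$, and $F|_{\wt C}$ is a closed embedding.
\end{dfn}

\begin{prp}\label{prp:reg}
Let $\wt C$ be adapted, let $C=F(\wt C)$, and let $d\ge s$. Suppose that
\begin{enumerate}
\item
$(d+2-s)H-\wt C$ is ample, and
\item
$(d+3-s)H-2\wt C$ has positive degree on every component of $\Delta$.
\end{enumerate}
Then the ideal sheaf $\cI_C\subset\cO_{\PP^3}$ is $d$-regular.
\end{prp}

We first prove a vanishing result on $D$.

\begin{lmm}\label{lmm:double}
Let $N$ be a line bundle of negative degree on every component of $D$. Then $H^0(D,\omega_D(4-s)\otimes N)=0$.
\end{lmm}

\begin{proof}
Apply ${\mathscr H}om(-,\cO_S)$ to $0\to\gc\to\cO_S\to\cO_D\to0$. The surface $S$ is Gorenstein with $\omega_S=\cO_S(s-4)$, and $F_*\cO_\Sigma$ is Cohen-Macaulay. Thus ${\mathscr H}om(\gc,\cO_S)=F_*\cO_\Sigma$, and we obtain
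\[
\omega_D(4-s)\cong{\mathscr E}xt^1_{\cO_S}(\cO_D,\cO_S)\cong F_*\cO_\Sigma/\cO_S=:\cQ .
\]
As $\omega_D$ is torsion-free, a non-zero section of $\cQ\otimes N$ is non-zero at the generic point of some component $D_0$ of $D$. Choose a smooth irreducible projective curve $\Gamma$ and a finite map $\nu\colon\Gamma\to D_0$ which has two distinct lifts $\lambda_1,\lambda_2\colon\Gamma\to\Sigma$. The $\cO_S$-linear map $\lambda_1^*-\lambda_2^*\colon F_*\cO_\Sigma\to\nu_*\cO_\Gamma$ factors through $\cQ$. The induced map is injective at the generic point of $D_0$, because at a normal crossing a function on $\Sigma$ descends to $S$ exactly when its values on the two sheets agree. So our section gives a non-zero section of $\nu^*N$. This is impossible, since $\deg\nu^*N<0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:reg}]
Let $Z$ be the scheme $C\cap D$. It is finite and lies in the smooth locus of $D$, so it is a Cartier divisor on $D$. The map $F$ identifies the scheme $\wt C\cap\Delta$ with $Z$. A section of $\gc$ vanishes on $C$ if and only if it is a section of $F_*\cO_\Sigma(-\Delta-\wt C)$. Hence we have exact sequences
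\begin{gather*}
0\lra\cO_{\PP^3}(-s)\lra\cI_C\lra\cI_{C/S}\lra0,\\
0\lra F_*\cO_\Sigma(-\Delta-\wt C)\lra\cI_{C/S}\lra\cO_D(-Z)\lra0 .
\end{gather*}
It suffices to show that $\cO_{\PP^3}(-s)$, $F_*\cO_\Sigma(-\Delta-\wt C)$ and $\cO_D(-Z)$ are $d$-regular. For the first sheaf this holds because $d\ge s$. For the second, by~\eqref{conductor}, we need
\[
H^i\bigl(\Sigma,K_\Sigma+(d+4-s-i)H-\wt C\bigr)=0\qquad(i=1,2),
\]
and this follows from~(1) and Kodaira vanishing.

For the third, $H^1(D,\cO_D(d-1)\otimes\cO_D(-Z))$ is dual to $H^0(D,\omega_D(4-s)\otimes N)$, where $N=\cO_D(s-d-3)\otimes\cO_D(Z)$. Let $D_0$ be a component of $D$, and let $\Delta_0$ be the sum of the components of $\Delta$ lying over it. Then $H\cdot\Delta_0=2\deg D_0$, and $Z$ has degree $\wt C\cdot\Delta_0$ on $D_0$. Therefore
\[
2\deg(N|_{D_0})=\bigl(2\wt C-(d+3-s)H\bigr)\cdot\Delta_0<0
\]
by~(2), and Lemma~\ref{lmm:double} applies.
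\end{proof}

\section{Degeneration to a union of abelian surfaces}\label{sec:abelian}

\subsection{The main results}
We will prove the two propositions below.

\begin{prp}\label{prp:grid}
Let $n,m\ge1$, $d\ge18n$, and suppose that $2m\le3(d-18n)+8$. There is a smooth surface $X\subset\PP^3$ of degree $d$ containing smooth plane cubics $C_{ij},C'_{ij}$ \textup{(}$1\le i\le n$, $1\le j\le m$\textup{)} such that $h^2$ and the $nm^2$ classes $C_{ij}\cdot C'_{ik}$ are linearly independent in $\CH_0(X)$.
\end{prp}

\begin{prp}\label{prp:all}
Let $m\ge1$ and $d\ge2m+17$. There is a smooth surface $X\subset\PP^3$ of degree $d$ with Picard number at most $m+1$ and $\rk\DCH_0(X)\ge1+\binom{m+1}{2}$.
\end{prp}

\subsection{The surfaces and the curves}\label{subsec:setup}
Let $(E,o)$ be an elliptic curve and $A=E\times E$. The divisor $3(\{o\}\times E)+3(E\times\{o\})$ embeds $A$ in $\PP^8$ as a surface of degree $18$, and the fibers of the two projections become plane cubics. Fix a smooth hyperplane section $\Theta$, and let $f\colon A\to\PP^3$ be a general linear projection. Then $f$ is finite and birational onto a surface with ordinary singularities~\cite[Ch.~4, \S6]{GH}. Moreover $f$ embeds each of the curves $\{o\}\times E$, $E\times\{o\}$ and $\Theta$, and hence also their general translates in $A$.

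Fix general $g_1,\ldots,g_n\in\GL_4$, and put $S_i=g_i(f(A))$ and $S=S_1\cup\ldots\cup S_n$. By Kleiman's transversality theorem~\cite{Kle}, $S$ satisfies~(a) and~(b) of Subsection~\ref{subsec:reg}, and we use the notation introduced there. Thus $s=18n$, and $\Sigma$ is the disjoint union of $n$ copies $A_1,\ldots,A_n$ of $A$. Fix also a plane $\Pi\subset\PP^3$, and let
\[
U_i=A_i\setminus\bigl(\Delta\cup F^{-1}(\Pi)\bigr).
\]
For $d\ge s$ consider the surface of degree $d$
\begin{equation}\label{limit}
X_0=S+(d-s)\Pi .
\end{equation}
The map $F$ identifies $U_i$ with an open subset of $(X_0)_{\rm red}$. This open subset is disjoint from $S_{i'}$ for $i'\ne i$, and $h^2$ restricts to zero on it.

\begin{clm}\label{clm:adapted}
Take finitely many curves, each a copy of $\{o\}\times E$, $E\times\{o\}$ or $\Theta$ in some $A_i$, and translate them by independent general points of $A$. The union of the translates is nodal and adapted.
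\end{clm}

\begin{proof}
The conclusion is a constructible condition on the translations, so we may add one curve at a time. Let $\wt C$ be the union of the curves already chosen. A general translate $\Gamma$ of the next one is embedded by $F$ and is not contained in $\Delta$. It meets $\wt C$ transversally at smooth points, and it avoids the finite set $F^{-1}\bigl(\Xi\cup(F(\wt C)\cap D)\bigr)$. Since $F$ is an isomorphism over $S\setminus D$, its restriction to $\wt C\cup\Gamma$ is injective and unramified.
\end{proof}

\begin{lmm}\label{lmm:points}
Let $U\subset A$ be open and dense, and let $a_{jk}\in\QQ$ for $1\le j,k\le m$. Suppose that
\[
\sum_{j,k}a_{jk}\,[(p_j,q_k)]=0\quad\text{in $\CH_0(U)$}
\]
for general $(p_1,\ldots,p_m,q_1,\ldots,q_m)\in E^{2m}$. Then all the $a_{jk}$ vanish.
\end{lmm}

\begin{proof}
Given $j$ and $k$, fix general values of the $p_{j'}$ with $j'\ne j$ and of the $q_{k'}$ with $k'\ne k$. Let $U'$ be obtained by removing from $U$ the corresponding curves $\{p_{j'}\}\times E$ and $E\times\{q_{k'}\}$. Then $a_{jk}[(p_j,q_k)]=0$ in $\CH_0(U')$ for general $(p_j,q_k)\in A$. Since $p_g(A)=1$, Lemma~\ref{lmm:mumford} gives $a_{jk}=0$.
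\end{proof}

\subsection{Proof of Proposition~\ref{prp:grid}}
For $t=(p_{ij},q_{ij})\in E^{2nm}$, let $\wt C_t\subset\Sigma$ be the union of the curves $\{p_{ij}\}\times E$ and $E\times\{q_{ij}\}$ in $A_i$. Let $C_{ij}$ and $C'_{ij}$ be the images of these curves, and let $C_t=F(\wt C_t)$. By Claim~\ref{clm:adapted}, $\wt C_t$ is nodal and adapted for $t$ in a dense open subset $\cM\subset E^{2nm}$. It is numerically equivalent to $\frac m3H$. Our assumptions give
\[
d+3-s-\frac{2m}{3}\ge\frac13,\qquad d+2-s-\frac m3\ge\frac{d-s}{2}+\frac23 ,
\]
so $\cI_{C_t}$ is $d$-regular by Proposition~\ref{prp:reg}. Hence Hypothesis~\ref{hyp:family} holds.

Let $z_{ijk}\in C_t$ be the image of $(p_{ij},q_{ik})\in A_i$. These points define sections of $\cX\to B$. The cubics $C_{ij}$ and $C'_{ik}$ meet only at $z_{ijk}$, and have distinct tangents there. So $C_{ij}\cdot C'_{ik}=[z_{ijk}]$ on every smooth surface containing $C_t$.

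Suppose that the proposition fails. By Lemma~\ref{lmm:family} there is a non-trivial relation
\[
a\,h^2+\sum_{i,j,k}a_{ijk}[z_{ijk}]=0
\]
which holds in $\CH_0(X)$ for all $t\in\cM$ and all $X\in|\cI_{C_t}(d)|$. The surface $X_0$ of~\eqref{limit} contains $C_t$ for every $t$. Taking $X=X_0$ and restricting to $U_i$, we find that
\[
\sum_{j,k}a_{ijk}[(p_{ij},q_{ik})]=0\quad\text{in $\CH_0(U_i)$, for all $t\in\cM$.}
\]
The open set $U_i$ does not depend on $t$, so Lemma~\ref{lmm:points} shows that all the $a_{ijk}$ vanish. Taking degrees we get $a=0$, a contradiction.\qed

\subsection{Proof of Proposition~\ref{prp:all}}
We will need a special case of a theorem of Brevik and Nollet~\cite[Theorem~1.1]{BN}: \emph{if $C\subset\PP^3$ is a nodal curve, $d\ge4$, and $\cI_C(d-1)$ is globally generated, then the class group of a very general $X\in|\cI_C(d)|$ is generated by $\cO_X(1)$ and the components of $C$.}

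Take $n=1$ in Subsection~\ref{subsec:setup}. For $t=(p_j,q_j)\in A^m$, let $\Theta_j$ be the translate of $\Theta$ by $(p_j,q_j)$. Put $C_j=F(\Theta_j)$ and $C_t=\bigcup C_j$. For $t$ in a dense open subset $\cM\subset A^m$, the curve $\bigcup\Theta_j$ is nodal and adapted. It is numerically equivalent to $mH$. Since $d-1\ge2m+16$, Proposition~\ref{prp:reg} shows that $\cI_{C_t}$ is $(d-1)$-regular. So Hypothesis~\ref{hyp:family} holds, and a very general $X\in|\cI_{C_t}(d)|$ is smooth with Picard number at most $m+1$.

For $j\le k$ and $X\in|\cI_{C_t}(d)|$, let $\zeta_{jk}\in\CH_0(X)$ be the push-forward of the class of $\cO_A(\Theta_k)|_{\Theta_j}$ under the embedding $\Theta_j\cong C_j\subset X$. The same construction over $B$ gives a class on $\cX$ which restricts to $\zeta_{jk}$ on each fiber. If $X$ is smooth, then $\zeta_{jk}=C_j\cdot C_k$ for $j<k$, while $\zeta_{jj}=K_{C_j}$ by adjunction on $A$. By~\eqref{second} all these classes lie in $\DCH_0(X)$. It remains to show that, together with $h^2$, they are independent for very general $(t,X)$.

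If they are not, Lemma~\ref{lmm:family} gives a non-trivial relation $ah^2+\sum_{j\le k}a_{jk}\zeta_{jk}=0$ valid for all $(t,X)\in B$. Take $X=X_0$ and restrict to $U_1$. We get $\sum a_{jk}\,\Theta_j\cdot\Theta_k=0$ in $\CH_0(U_1)$, for all $t\in\cM$. Now $\Theta_j\sim3(\{p_j\}\times E)+3(E\times\{q_j\})$, and hence
\[
\Theta_j\cdot\Theta_k=9[(p_j,q_k)]+9[(p_k,q_j)]\qquad(j\le k).
\]
By Lemma~\ref{lmm:points} all the $a_{jk}$ vanish. Then $a=0$ too, a contradiction.\qed

\section{Surfaces containing curves of genus two}\label{sec:genus2}

\subsection{The main result}
Smooth curves of degree $5$ and genus $2$ in $\PP^3$ are embedded by complete non-special linear systems, and they are parametrized by a smooth irreducible variety $\cH$. Their degree is $2g+1$, so they are projectively normal by Castelnuovo's theorem, and hence their ideal sheaves are $3$-regular. The general one is a curve of type $(2,3)$ on a unique smooth quadric.

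\begin{prp}\label{prp:genus2}
Let $n\ge1$ and $d\ge2n+3$. There is a smooth surface $X\subset\PP^3$ of degree $d$ containing curves $C_1,\ldots,C_n\in\cH$ such that $h^2,K_{C_1},\ldots,K_{C_n}$ are linearly independent in $\CH_0(X)$.
\end{prp}

The essential case is $n=1$, $d=5$. We treat it by specializing to quintics that cover a fixed $K3$ surface.

\subsection{A $K3$ surface}
Let $T\subset\PP^3$ be a twisted cubic, cut out by quadrics $q_0,q_1,q_2$, and fix $y_0\in T$. Let $\ov Y$ be the quartic $\sum a_iq_i=0$, where the $a_i$ are general quadrics through $y_0$. The argument of Lemma~\ref{lmm:family}(1) shows that $\ov Y$ is smooth away from $y_0$. Its tangent cone at $y_0$ is a general quadric cone containing the tangent line to $T$, so $y_0$ is an ordinary double point. Blowing it up we obtain a $K3$ surface $Y$. Let $N$ be the exceptional curve and $L$ the pull-back of the hyperplane class, and denote the strict transform of $T$ again by $T$. Then
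\[
L^2=4,\quad L\cdot T=3,\quad L\cdot N=0,\quad T\cdot N=1,\quad T^2=N^2=-2 .
\]
The ideal of the twisted cubic pulls back to $\cO_Y(-T-N)$. Therefore $q_0,q_1,q_2$ give sections $x_0,x_1,x_2$ of $M:=2L-T-N$ with no common zero. We have
\[
M^2=2,\qquad M\cdot N=1,\qquad M\cdot L=5,
\]
and so $\phi=(x_0:x_1:x_2)\colon Y\to\PP^2$ has degree $2$.

Let $\tau$ be the section of $\cO_Y(N)$ defining $N$. As $2M$ is nef and big, $h^0(2M)=6$. Since $(2M+N)^2=10$, Riemann-Roch gives $h^0(2M+N)\ge7$. Choose $u\in H^0(2M+N)$ not divisible by $\tau$. It has no zero on $N$, because $(2M+N)\cdot N=0$. So the sections $\tau x_ix_j$ and $u$ define a morphism
\[
\psi\colon Y\lra\PP(1,1,1,2)\subset\PP^6,\qquad \psi|_{Y\setminus N}=(x_0:x_1:x_2:u/\tau),
\]
to the cone over the Veronese surface. Its image $Y'$ is defined by a weighted homogeneous polynomial $G$, of degree $k$ say, and so $Y'$ has degree $2k$ in $\PP^6$. Thus $2k\deg\psi=10$. Since $\deg\psi$ divides $\deg\phi=2$, we conclude that \emph{$\psi$ is birational onto $Y'$, and $G$ has degree $5$.}

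\subsection{Quintic surfaces}
Let $y\in Y$ be general. The surface $\ov Y$ is not covered by lines, so its dual variety is a surface. By biduality the tangent plane $P$ at $y$ does not contain $y_0$, and it cuts $\ov Y$ in a quartic $\Gamma$ whose only singularity is a node at $y$. In particular $\Gamma$ is irreducible. Let $C$ be its normalization, a curve of genus $2$, and let $\nu\colon C\to Y$ be the natural map. By adjunction
\begin{equation}\label{node}
\nu_*K_C=L^2-2[y]\quad\text{in $\CH_0(Y)$.}
\end{equation}
The line bundle $\nu^*M$ has degree $5$, and it embeds $C$ in a new $\PP^3$ as a member of $\cH$. A quadric containing $T$ is irreducible, so it does not contain $P$, nor therefore $\Gamma$. Hence $x_0,x_1,x_2$ are independent on $C$, and we may complete them to coordinates $x_0,x_1,x_2,w$ on the new $\PP^3$. Let $v=(0:0:0:1)$.

\begin{clm}\label{clm:quadric}
There is a quadric containing $C$ and not containing $v$.
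\end{clm}

\begin{proof}
Choose bases $s_1,s_2$ of $H^0(K_C)$ and $t_1,t_2$ of $H^0(\nu^*M-K_C)$. Regard $(s_it_j)$ as a matrix of linear forms. Its determinant vanishes on $C$. Suppose that it vanishes at $v$. Then there is a non-zero section $t$ of $\nu^*M-K_C$ such that $s_1t$ and $s_2t$ vanish at $v$, that is, lie in $\langle x_0,x_1,x_2\rangle$. These two sections come from independent quadrics $q',q''$ containing $T$.

The canonical pencil of $C$ is cut by the lines of $P$ through $y$. So $s_1/s_2=l'/l''$, where $l',l''$ are independent linear forms on $P$ vanishing at $y$. The cubic $q'l''-q''l'$ vanishes on the quartic $\Gamma$, and hence on $P$. It follows that $q'|_P=ll'$ and $q''|_P=ll''$ for a non-zero linear form $l$ on $P$.

Now $V(q',q'')$ is the union of $T$ and a line $\Lambda$. It contains the line $V(l)\subset P$ and the point $y\notin T$, and so $y\in\Lambda\subset P$. The map $(q_0:q_1:q_2)$ is constant on $\Lambda\setminus T$. Since $P$ is the tangent plane at $y$, the differential of $\phi$ at $y$ is not injective. This is a contradiction, because $y$ is general.
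\end{proof}

\begin{lmm}\label{lmm:quintic}
For a very general pair $(C,X)$, with $C\in\cH$ and $X\in|\cI_C(5)|$, the surface $X$ is smooth and $K_C\notin\QQ h^2$.
\end{lmm}

\begin{proof}
Hypothesis~\ref{hyp:family} holds with $\cM=\cH$ and $d=5$. If the lemma is false, then Lemma~\ref{lmm:family} and a comparison of degrees show that
\begin{equation}\label{false}
5K_C=2h^2\quad\text{in $\CH_0(X)$}
\end{equation}
for \emph{all} pairs $(C,X)$.

Let $C$ be the curve attached above to a general $y\in Y$. Since $\Gamma$ is disjoint from $N$, the quotient $u/\tau$ gives a section of $\nu^*(2M)$. By projective normality this section is the restriction of a quadratic form $W(x_0,x_1,x_2,w)$, and by Claim~\ref{clm:quadric} we may assume that $W(v)\ne0$. Then
\[
\pi=(x_0:x_1:x_2:W)\colon\PP^3\lra\PP(1,1,1,2)
\]
is a finite morphism, and $\pi|_C=\psi\circ\nu$. The quintic $X$ with equation $G(x_0,x_1,x_2,W)=0$ contains $C$, and $\pi$ maps it to $Y'$.

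Fix a dense open $U\subset Y$, independent of $y$, such that $L|_U$ is trivial, $U=\psi^{-1}(\psi(U))$, and $\psi$ identifies $U$ with an open subset of $Y'\setminus V(x_0)$. Push~\eqref{false} forward to $Y'$ and restrict it to $U$. The right-hand side becomes zero, because $h^2$ is represented by a cycle on $V(x_0)$. By~\eqref{node} the left-hand side becomes $-10[y]$. Thus $[y]=0$ in $\CH_0(U)$ for general $y$, contrary to Lemma~\ref{lmm:mumford}.
\end{proof}

\subsection{Adding quadrics}
\begin{lmm}\label{lmm:translate}
Let $X\subset\PP^3$ be a smooth surface and $z\in\CH_0(X)$. Let $R=R_1\cup\ldots\cup R_l$ be a union of smooth surfaces in $\PP^3$. If $z$ restricts to zero on $X\setminus g^{-1}R$ for general $g\in\GL_4$, then $z\in\QQ h^2$.
\end{lmm}

\begin{proof}
Let $\cR_i=\{(x,g)\in X\times\GL_4\mid g(x)\in R_i\}$. Apply Lemma~\ref{lmm:spread} to the complement of $\bigcup\cR_i$, and then use the localization sequence. Over a dense open subset of $\GL_4$, the class $z\times[\GL_4]$ is a sum of push-forwards of divisor classes on the $\cR_i$.

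The map $(x,g)\mapsto(x,g(x))$ makes $\cR_i$ an open subset of a vector bundle over $X\times R_i$. The fiber of this bundle over $(x,x')$ is the space of matrices which send the line $x\subset\CC^4$ into the line $x'$. Hence every divisor class on $\cR_i$ comes from $\Pic(X\times R_i)$, which equals $\Pic X\oplus\Pic R_i$ because $H^1(\cO_X)=0$.

Restrict to a general $g$. A class $\alpha\in\Pic X$ contributes $(\deg R_i)\,h\cdot\alpha$, which lies in $\QQ h^2$ by~\eqref{first}. A class in $\Pic R_i$ contributes the restriction to $X$ of a $1$-cycle on $\PP^3$, and this also lies in $\QQ h^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:genus2}]
Let $(C_1,\ldots,C_n)\in\cH^n$ be general, and let $Q_i$ be the quadric containing $C_i$. The surface $S=\bigcup Q_i$ has normal crossings, and the disjoint union $\wt C$ of the $C_i$ is an adapted curve on its normalization. Here $s=2n$, and each component of $\Delta$ has type $(2,2)$ on its quadric. On each $Q_i$ the class $5H-\wt C$ has type $(3,2)$, and $6H-2\wt C$ has type $(2,0)$. Since $d-s\ge3$, Proposition~\ref{prp:reg} applies. So Hypothesis~\ref{hyp:family} holds for the curves $\bigcup C_i$ parametrized by a dense open subset $\cM\subset\cH^n$.

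Suppose that $ah^2+\sum a_iK_{C_i}=0$ on all the surfaces parametrized by $B$. By Lemma~\ref{lmm:family} it suffices to show that all the coefficients vanish. Choose $(C_1,\ldots,C_n)\in\cM$ and a quintic $X_1\supset C_1$ such that $(C_1,X_1)$ is as in Lemma~\ref{lmm:quintic}. Let $\Pi$ be a plane and $R=Q_2\cup\ldots\cup Q_n\cup\Pi$. For general $g\in\GL_4$ the point $(C_1,g^{-1}C_2,\ldots,g^{-1}C_n)$ lies in $\cM$. The corresponding curve is contained in the surface of degree $d$
\[
X_1+g^{-1}\bigl(Q_2+\ldots+Q_n+(d-2n-3)\Pi\bigr).
\]
Restricting our relation to the complement of $g^{-1}R$, we get $a_1K_{C_1}=0$ in $\CH_0(X_1\setminus g^{-1}R)$. Lemma~\ref{lmm:translate} gives $a_1K_{C_1}\in\QQ h^2$ on $X_1$, and so $a_1=0$. In the same way all the $a_i$ vanish, and then $a=0$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection{Counting intersection points}
\begin{lmm}\label{lmm:hodge}
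Let $X\subset\PP^3$ be a smooth surface of degree $d$, and let $C_1,\ldots,C_l\subset X$ be distinct integral curves of total degree $\delta$. The classes $C_i\cdot C_j$ span a subspace of $\CH_0(X)$ of dimension at most $\frac12(\delta^2/d+d\delta)$. In particular the dimension is at most $d^3$ if the curves lie on a second surface of degree $d$.
\end{lmm}

\begin{proof}
Disjoint curves have product zero, so the dimension is at most $l+\sum_{i<j}\deg(C_i\cdot C_j)$. By adjunction
\[
\deg(C_i^2)\ge-2-(d-4)\deg C_i\ge-(d-2)\deg C_i,
\]
and by the Hodge index theorem $\deg(\sum C_i)^2\le\delta^2/d$. Therefore
\[
2\sum_{i<j}\deg(C_i\cdot C_j)\le\delta^2/d+(d-2)\delta .
\]
Since $l\le\delta$, the first assertion follows. In the situation of the second, $\delta\le d^2$.
\end{proof}

\subsection{Curves of bounded degree}
The next result is a version of the flecnode argument, cf.~\cite{GZ}. We include a proof of the form that we need.

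\begin{prp}\label{prp:flec}
For each $e\ge1$ there is a constant $b(e)$ with the following property. On a smooth surface $X\subset\PP^3$ of degree $d\ge e+2$, the integral curves of degree at most $e$ have total degree at most $b(e)d^2$.
\end{prp}

\begin{proof}
An integral space curve $C$ of degree $e'\le e$ satisfies $2p_a(C)-2\le e'(e'-3)$. If $C\subset X$, then $\deg(C^2)\le e'(e'+1-d)<0$. So $X$ is not covered by such curves.

Put $k=e(e+1)+2$. Let $J$ be the affine space of pairs $(x,\varphi)$ with $x\in\aff^3$ and $\varphi\in\cO_{\aff^3,x}/\gm_x^k$. Let $\Phi\subset J$ be the set of pairs for which there is an integral curve of degree at most $e$, passing through $x$ and smooth there, along which $\varphi$ vanishes to order at least $k$ at $x$. These curves form a bounded family, so $\Phi$ is constructible. Hence there are polynomials $P_1,\ldots,P_l$ on $J$, depending only on $e$, such that membership in $\Phi$ is determined by which of the $P_i$ vanish.

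Let $f$ be an affine equation of $X$, and define $\theta\colon\aff^3\to J$ by $\theta(x)=(x,f\bmod\gm_x^k)$. The components of $\theta$ have degree at most $d$. Let $X^0\subset X\cap\aff^3$ be the complement of the zeros of those $P_i\circ\theta$ which do not vanish identically on $X\cap\aff^3$. Then $X\setminus X^0$ is a curve of degree at most $b(e)d^2$, for a constant $b(e)$. The set $\theta(X^0)$ is either contained in $\Phi$ or disjoint from it. If it is disjoint from $\Phi$, then every integral curve of degree at most $e$ on $X$ lies in $X\setminus X^0$, and we are done.

Suppose instead that $\theta(X^0)\subset\Phi$. After a generically finite base change, we may choose the osculating curves in a family and normalize them. We obtain a smooth projective family of irreducible curves $\cC\to B$ over a smooth irreducible surface, a section $\sigma$, and a morphism $\mu\colon\cC\to\PP^3$, such that:
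\begin{enumerate}
\item
$\mu$ maps each fiber birationally onto a curve of degree $e'\le e$;
\item
$\mu\circ\sigma$ maps $B$ dominantly to $X^0$;
\item
$f\circ\mu$ vanishes to order at least $k$ along $\sigma(B)$.
\end{enumerate}
The map $\mu$ is dominant, since otherwise $X$ would be covered by curves of degree at most $e$. Near a point of $X^0$ the function $f$ is part of a coordinate system, so~(3) shows that the ramification divisor of $\mu$ contains $(k-1)\sigma(B)$. On the other hand, this divisor has class $K_{\cC}-\mu^*K_{\PP^3}$. Its degree on a general fiber, of genus $\gamma$ say, is
\[
2\gamma-2+4e'\le e'(e'+1)<k-1 .
\]
This is a contradiction.
\end{proof}

\section{Proof of the main results}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Proposition~\ref{prp:grid} with $m=\lfloor3(d-18n)/2\rfloor+4$. Now let $d\ge90$ and put $d'=d+\frac73$, so that $m\ge\frac32(d'-18n)$. Choose $n$ with $18n=d'/3+\epsilon$ and $|\epsilon|\le9$. Then $n\ge1$ and $18n\le d$, and
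\[
nm^2\ge\frac18\left(\frac{d'}{3}+\epsilon\right)\left(\frac{2d'}{3}-\epsilon\right)^2
=\frac{d'^3}{54}-\frac{\epsilon^2(d'-\epsilon)}{8}
\ge\frac{d^3}{54}+\frac{7d^2}{54}-\frac{81(d+12)}{8}.
\]
The sum of the last two terms is positive for $d\ge90$. Hence $nm^2>d^3/54$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The $nm^2$ independent classes just used are products of plane cubics, so $r_e(d)\ge r_3(d)>d^3/54$. For the upper bound, apply Lemma~\ref{lmm:hodge} to all the integral curves of degree at most $e$ on $X$. By Proposition~\ref{prp:flec} we may take $c(e)=\frac12\bigl(b(e)^2+b(e)\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Apply Proposition~\ref{prp:genus2} with $n=\lfloor(d-3)/2\rfloor$. By~\eqref{second} the $n+1=\lfloor(d-1)/2\rfloor$ independent classes lie in $\DCH_0(X)$. In particular $r(d)\ge2$ for $d\ge5$. As recalled in the introduction, $r(d)=1$ for $d\le4$.
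\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:picard}]
Complete $h$ to a basis $h,\alpha_1,\ldots,\alpha_{\rho-1}$ of $\Pic(X)\otimes\QQ$. By~\eqref{first}, the space $\DCH_0(X)$ is spanned by $h^2$ and the $\binom{\rho}{2}$ products $\alpha_j\cdot\alpha_k$ with $j\le k$. This proves the inequality. Given $\rho\ge2$ and $d\ge2\rho+15$, let $X$ be the surface of Proposition~\ref{prp:all} with $m=\rho-1$. Its Picard number is at most $\rho$, and $\rk\DCH_0(X)\ge1+\binom{\rho}{2}$. By the inequality just proved, both bounds are equalities.
\end{proof}

\end{document}
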